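\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title[Stability for power weights]{Sharp stability of the isoperimetric
inequalities on $\R^N$ with two power weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the isoperimetric inequality on $\R^N$, $N\ge2$, with weight $|x|^k$
in the perimeter and weight $|x|^l$ in the volume. For every pair $(k,l)$ with
$l+N>0$ that admits an optimal set, we add to the sharp inequality a remainder
term with the best possible exponent. The deficit controls the square of the
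distance to the optimal sets, except on the curve where symmetry breaking sets in.
On that curve it controls the fourth power, and no lower one. The result covers
the whole range in which the optimal sets are not radial, including those whose
boundary passes through the origin.

\medskip\noindent
{\sl Key words: weighted isoperimetric inequality, quantitative stability,
symmetry breaking, Jacobi field, calibration}
\end{abstract}
\maketitle

\section{Introduction}

Isoperimetric inequalities in which perimeter and volume carry different powers
of $|x|$ are the geometric form of the Caffarelli--Kohn--Nirenberg inequalities
for the $L^1$-norm of the gradient. Let $N\ge2$, $k+N-1>0$, $l+N>0$, and put
\begin{gather*}
P_{\mu_k}(E)=\int_{\partial^*E}|x|^k\,d\mathscr H_{N-1},\qquad
\mu_l(E)=\int_E|x|^l\,dx,\\
\cR_{k,l}(E)=\frac{P_{\mu_k}(E)}{\mu_l(E)^{(k+N-1)/(l+N)}} .
\end{gather*}
Let $C_{k,l}$ be the infimum of $\cR_{k,l}$ over the measurable sets with
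$0<\mu_l(E)<\infty$. Sets attaining it are called {\sl minimizers}. The value of
$\cR_{k,l}$ on balls centered at the origin is denoted by $C^{rad}_{k,l}$. Three
numbers govern the problem:
$$
\bar l=\frac{kN}{N-1},\qquad l^*=k-1+\frac{N-1}{k+N-1},\qquad
l_*=\begin{cases}\bar l&\text{if }k\le0,\\ l^*&\text{if }k>0.\end{cases}
$$
Alvino, Brock, Chiacchio, Mercaldo and Posteraro \cite[Theorem 1.1]{ABCMP} proved
$C_{k,l}=C^{rad}_{k,l}$ in a large part of the range $l\le l_*$. They showed that
this equality fails for $l>l_*$, and conjectured it for all $l\le l_*$. The
conjecture was settled by McGillivray \cite{McG} for $N=2$, and recently by Fan,
Li and Zhang \cite{FLZ} for $N\ge3$. Here we take up the next question.

\medskip
{\sl If $\cR_{k,l}(E)$ is close to $C_{k,l}$, how close is $E$ to a minimizer?}
\medskip

We measure the distance by the asymmetry
$$
\cA(E)=\inf\Big\{\frac{\mu_l(E\triangle F)}{\mu_l(E)}:\ F\text{ is a minimizer},\
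\mu_l(F)=\mu_l(E)\Big\}.
$$

\begin{theorem}\label{main}
Let $N\ge2$, $k+N-1>0$, $l+N>0$, and suppose that we are in one of the cases

\noindent{\bf (i)} $l<l_*$;\\
{\bf (ii)} $k\le0$ and $l=\bar l$;\\
{\bf (iii)} $k>0$ and $l=l^*$;\\
{\bf (iv)} $k>0$ and $l^*<l<\bar l$.

\noindent
Put $p=4$ in case {\bf (iii)} and $p=2$ otherwise. Then minimizers exist, and
there is $\gamma=\gamma(k,l,N)>0$ such that
\begin{equation}\label{mainineq}
P_{\mu_k}(E)\ \ge\ C_{k,l}\,\mu_l(E)^{\frac{k+N-1}{l+N}}
\big(1+\gamma\,\cA(E)^p\big)
\end{equation}
for all measurable sets with $0<\mu_l(E)<\infty$. In no case can $p$ be replaced
by a smaller number. In cases {\bf (i)}--{\bf (iii)} we have
$C_{k,l}=C_{k,l}^{rad}$ and, unless $k=l=0$, the minimizers are the centered
balls. In case {\bf (iv)} there are finitely many minimizers up to rotations and
dilations.
\end{theorem}

The four cases exhaust the parameters for which a minimizer exists (see
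Section~2). The passage from the exponent $2$ to the exponent $4$ is described by
the next result.

\begin{theorem}\label{uniform}
Let $N\ge2$ and $k>0$. There is $\gamma=\gamma(k,N)>0$ such that, for all
$l\in(-N,l^*]$ and all $E$ as above,
$$
\cR_{k,l}(E)\ge C_{k,l}^{rad}\Big(1+\gamma\,(l^*-l)\cA(E)^2+\gamma\,\cA(E)^4\Big).
$$
Moreover, as $l\downarrow l^*$, the difference $C^{rad}_{k,l}-C_{k,l}$ lies
between two positive multiples of $(l-l^*)^2$.
\end{theorem}

Let us compare these results with earlier work. The papers \cite{ABCMP,McG,FLZ}
give \eqref{mainineq} with $\gamma=0$ in cases {\bf (i)}--{\bf (iii)}. For
$k=l=0$, \eqref{mainineq} is the theorem of Fusco, Maggi and Pratelli \cite{FMP}.
For $l=0$, $k>1$ it is due to Brasco, De Philippis and Ruffini \cite{BDR}.
Quantitative inequalities with a single weight were obtained in \cite{CGPRS} for
homogeneous weights on convex cones under a concavity condition, and in \cite{FL}
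for log-convex weights and for negative powers. A fourth power on a symmetry
breaking curve was found by Frank and Peteranderl \cite{FP} for the $L^2$
Caffarelli--Kohn--Nirenberg inequality, by a fourth order expansion.

Case {\bf (i)} is a short consequence of radiality at $l=l_*$, and case {\bf (ii)}
follows quickly from \cite{FMP}. The substance of the paper lies in {\bf (iii)}
and {\bf (iv)}. For {\bf (iii)} we estimate the minimizers just beyond the
threshold and then optimize in $l$. In case {\bf (iv)} the minimizers are in
general not explicit. Known exceptions are the balls through the origin for $k=l$
\cite{DDNT,BBCLT} and the pinched circles for $N=2$, $k\le l\le 2k$ \cite{DHHT}.
The main point is to prove that every minimizer is nevertheless nondegenerate. We
then combine the selection principle of Cicalese and Leonardi \cite{CL} with a
calibration near the origin, in the spirit of \cite{DM}. The constant $\gamma$ is
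explicit only in case {\bf (i)}, and we do not discuss whether the finite number
in case {\bf (iv)} equals one.

Section 2 collects the tools. In Section 3 we derive necessary conditions for a
minimizer. They contain another proof of the radiality theorem of \cite{McG,FLZ},
so we do not rely on it. Nondegeneracy is proved in Section 4, and the two theorems
in Section 5. Section 6 treats $l+N<0$.

\section{Notation and preliminary results}

We write $P=P_{\mu_k}$ and $V=\mu_l$, with $P(E)=\infty$ if $E$ does not have
locally finite perimeter in $\R^N\setminus\{0\}$. Sets are identified up to null
sets. We put
\begin{gather*}
m=N-1,\qquad a=k+m,\qquad b=l+N,\qquad \alpha=b-a,\\
A=a-m\alpha=m(\bar l-l),\qquad B=a\alpha-m=a(l-l^*).
\end{gather*}
Then
\begin{equation}\label{AB}
A+B=k(1+\alpha),\quad A-B=(a+m)(1-\alpha),\quad a-\alpha=A+(m-1)\alpha .
\end{equation}
Further, $E^\star$ is the centered ball with $V(E^\star)=V(E)$, and
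$\cA_0(E)=V(E\triangle E^\star)/V(E)$.

As in \cite[Section 5.2]{ABCMP}, let $\widehat E=\{x|x|^{k/m}:x\in E\}$. If
$\nu_r,\nu_\tau$ are the radial and the tangential part of its normal, then
\begin{equation}\label{hat}
|\widehat E|=\frac am\,\mu_{\bar l}(E),\qquad
P(E)=\int_{\partial^*\widehat E}\Big(\nu_r^2+\frac{m^2}{a^2}|\nu_\tau|^2\Big)^{1/2}
d\mathscr H_{N-1}.
\end{equation}
Let $l\le\bar l$ and $V(E)<\infty$. The complement of $\widehat E$ has infinite
measure, so the classical isoperimetric inequality gives
\begin{equation}\label{tight}
\mu_{\bar l}(E)\le C\,P(E)^{N/m}.
\end{equation}

If $l>\bar l$, then $C_{k,l}=0$ by \cite[Lemma 4.1]{ABCMP}, and there is no
minimizer. If $k>0$ and $l=\bar l$, there is none either. Indeed, by \eqref{hat},
$P(E)\ge\frac ma\mathscr H_{N-1}(\partial^*\widehat E)$. This is strict when
$\widehat E$ is a ball, and asymptotically sharp when that ball moves to infinity.

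\begin{lemma}\label{bath}
Let $-N<l<l'\le\bar l$, $P(E)<\infty$ and $0<\mu_l(E)<\infty$. Then
$$
\log\frac{\cR_{k,l}(E)}{C^{rad}_{k,l}}\ge
\log\frac{\cR_{k,l'}(E)}{C^{rad}_{k,l'}}+\frac{a(l'-l)}{8(l'+N)^2}\,\cA_0(E)^2 .
$$
In particular $C_{k,l}>0$.
\end{lemma}

\begin{proof}
Let $E^\star=B_1$, $\e=\cA_0(E)/2\le1$, $b'=l'+N$ and $n=b'/b$. For given $\e$,
$\mu_{l'}(E)$ is least when $E\setminus B_1$ and $B_1\setminus E$ are annuli
adjacent to $\partial B_1$. Using $x^n\ge x+(n-1)x\log x$, we get
$$
\frac{\mu_{l'}(E)}{\mu_{l'}(B_1)}\ge(1+\e)^n+(1-\e)^n-1\ge1+(n-1)\e^2
\ge\exp\frac{(l'-l)\e^2}{2b'} .
$$
Now take the power $a/b'$. The last claim follows from \eqref{tight} with
$l'=\bar l$.
\end{proof}

We call $G$ a {\sl $\Lambda$-minimizer} if $V(G)<\infty$ and
$P(G)\le P(G')+\Lambda V(G\triangle G')$ for all $G'$. If $\alpha>0$, a minimizer
$F$ is a $\Lambda$-minimizer with $\Lambda=P(F)/V(F)$, by the concavity of
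$v\mapsto v^{a/b}$.

\begin{lemma}\label{comp}
Let $l<\bar l$. A sequence of sets on which $P$ and $V$ are bounded has a
subsequence converging in $L^1(\mu_l)$, and minimizers exist. If also $\alpha>0$,
every $\Lambda$-minimizer is bounded, and a convergent sequence of
$\Lambda$-minimizers is uniformly bounded.
\end{lemma}

\begin{proof}
By \eqref{tight}, $V(E\setminus B_R)\le CR^{l-\bar l}P(E)^{N/m}$. Also
$V(B_\e)\to0$ as $\e\to0$. The first claims follow from compactness in $BV$ on
annuli and lower semicontinuity.

Let $G$ be a $\Lambda$-minimizer and $f(\tau)=V(G\setminus B_{e^\tau})$. Comparing
$G$ with $G\cap B_{e^\tau}$, we find for a.e.\ $\tau>0$
$$
C_{k,l}f^{a/b}\le P(G\setminus B_{e^\tau})\le2e^{-\alpha\tau}|f'|+\Lambda f .
$$
Since $a<b$, this forces $f(\tau+1)=0$ as soon as $f(\tau)$ is small enough.
\end{proof}

We shall use two known facts.

\smallskip\noindent
{\bf (R)} On compact subsets of $\R^N\setminus\{0\}$, a $\Lambda$-minimizer
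minimizes Euclidean perimeter in balls of small radius $\rho$ up to an error
$C\rho^N$. Hence the following holds (\cite{Tam}; see also \cite[Part III]{Mag}).
Its boundary is $C^{1,\beta}$ outside a closed set of dimension at most $N-8$. Its
blow-ups are area minimizing cones, and a point with a flat blow-up is regular. If
such sets, with uniform constants, converge in $L^1_{loc}$ to a set with smooth
boundary, then the boundaries converge locally as $C^1$ normal graphs.

\smallskip\noindent
{\bf (S)} Let $E$ have finite Euclidean perimeter and volume. Replace each slice
$E\cap\partial B_r$ by the cap about $re_1$ of the same area. This does not
increase the perimeter in any set $\{|x|\in I\}$, $I$ Borel. Suppose that the total
perimeter is unchanged, that the radii with opening angle in $(0,\pi)$ form an
interval, and that the angle is $C^1$ inside this interval. Then $E$ is a rotation
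of its symmetral \cite[Theorems 1.1 and 1.2]{CPS}.

\section{Necessary conditions}

In this section $k>0$, $\alpha>0$ and $A>0$. We identify $\R^N\setminus\{0\}$ with
the cylinder $\R\times\mathbb S^m$ by $t=\log|x|$, and use the product metric. Then
$P$ and $V$ have the densities $e^{at}$ and $e^{bt}$. Put $w=e^{\alpha t}$.

We dilate each minimizer $F$ so that $P(F)=bV(F)$. This fixes its volume $V_0$ and
makes $F$ a critical point of $P-aV$. Let $\Sigma$ be its boundary in the cylinder,
$\nu$ the outer normal and $c=\nu\cdot\partial_t$. Where $\Sigma$ is regular it is
smooth, and its mean curvature is $a(w-c)$. The second variation of $P-aV$ is
$$
Q(\psi)=\int_\Sigma(|\nabla\psi|^2-U\psi^2)e^{at},\qquad
U=|\mathrm{II}|^2+(m-1)(1-c^2)+a\alpha wc .
$$
By minimality,
\begin{equation}\label{stable}
Q(\psi)\ge0\quad\text{if $\psi$ has compact support and }\int_\Sigma\psi e^{bt}=0 .
\end{equation}
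Let $L=\Delta+a\nabla t\cdot\nabla+U$ be the associated operator. Translating
$\Sigma$ in $t$ gives
\begin{equation}\label{Lc}
Lc=a\alpha w>0 .
\end{equation}

Suppose that the slices of $F$ are caps about $e_1$, and let $\theta\in[0,\pi]$ be
the polar angle. Then $\nu=c\,\partial_t+s\,\partial_\theta$ with $c=\cos\phi$,
$s=\sin\phi$, $\phi\in[0,\pi]$. In arc length $\sigma$, the generating curve
satisfies
\begin{equation}\label{ode}
t'=-s,\qquad\theta'=c,\qquad\phi'+(m-1)\kappa+ac=aw,
\end{equation}
where $\kappa=s\zeta$ and $\zeta=\cot\theta$. Points of $\Sigma$ on the axis will be
called poles. We put
\begin{gather*}
D=\phi'-\kappa,\qquad d=D/s,\qquad q=\phi'/s=\zeta+d,\\
T=\tan\phi,\qquad z=s/\sin\theta .
\end{gather*}
Then $\kappa'=c(\zeta D-s)$ and $z'=zcd$. Differentiating $D=aw-ac-m\kappa$, we get
\begin{equation}\label{D}
\big(e^{(a-\alpha)t}\sin^m\theta\,D\big)'=e^{(a-\alpha)t}\sin^m\theta\;sK,
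\qquad K:=A\kappa-Bc .
\end{equation}
Where $c\ne0$ we may use $\theta$ as variable. Then $\phi_\theta=Tq$,
$(\log s)_\theta=q$, and \eqref{D} becomes
\begin{equation}\label{master}
\begin{gathered}
d_\theta+d^2+(m+1)\zeta d+B=TZ,\\
Z:=A\zeta+(a-\alpha)d=Aq+(m-1)\alpha d .
\end{gathered}
\end{equation}

\begin{proposition}\label{structure}
Let $F$ be a minimizer which is not a centered ball. Then $B>0$. After a rotation
the slices of $F$ are caps about $e_1$, and $\Sigma$ is smooth and connected. Its
generating curve starts at a pole with $\theta=\phi=0$. We have $s>0$ away from the
poles and $\phi'\ne0$ at the poles. One of the following holds.

\noindent{\bf (I)} The curve ends at $\theta=\pi$, $c>0$ everywhere, and $D>0$
between the poles.

\noindent{\bf (II)} $m\ge2$, $\alpha>1$, the curve ends at $\theta=0$, $\phi=\pi$,
and $c$ has exactly one zero, which is simple. Between the poles $\theta<\pi/2$ and
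$D<0$.

\noindent{\bf (III)} $F=\{\theta<\frac\pi{2\alpha},\ |x|^\alpha<{\rm const}\cdot
\cos\alpha\theta\}$ and $\phi=\alpha\theta$. Either $m\ge2$ and $\alpha=1$, or $m=1$
and $\frac1a+\frac1\alpha\le2$.
\end{proposition}

Step 1 below uses cap symmetrization and the dilation field, as does \cite{FLZ}.
Comparing the two principal curvatures along the generating curve is an idea from
\cite{Cha,BBCLT}.

\begin{proof}
By Lemma \ref{comp}, $F$ is bounded. By {\bf (S)}, applied to the sets
$F\setminus B_\e$, its symmetral is a minimizer too, with the same Euclidean
perimeter in every annulus. Once the assertion is proved for the symmetral, the
second part of {\bf (S)} applies. So we may assume that the slices of $F$ are caps.
By {\bf (R)}, singular points can only lie on the axis. A blow-up there is an
axially symmetric minimizing cone, hence a half-space. Thus $\Sigma$ is smooth.

\smallskip
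{\sl Step 1: the sign of $c$.} By \eqref{Lc}, $Q$ is negative on the restriction of
$c$ to any component of $\{c>0\}$, after a cut-off near $t=-\infty$ if necessary.
By \eqref{stable} there is at most one such component. At a highest point of a
component of $\Sigma$ we have $c=\pm1$ and $0\ge\Delta t=-ac(w-c)$, hence $c=1$.
So $\Sigma$ is connected.

If $s=0$ at a point off the axis, then $\phi'=0$ and $w=c=1$ there, and $F=B_1$ by
uniqueness for \eqref{ode}. Hence $s>0$, and the curve starts at its highest point,
where $\theta=\phi=0$. At a pole $m\phi'=a(w-c)$. This is not zero, since otherwise
$\Sigma$ would touch the solution $\{t=0\}$ from one side, against the strong maximum
principle. In particular $d$ vanishes at least to first order at the poles.

At a double zero of $c$ we would have $c''>0$ by \eqref{Lc}, which would disconnect
$\{c>0\}$. So $c$ has at most one zero, and it is simple. There are three
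possibilities: the curve ends at $\theta=\pi$ with $c>0$ throughout (first kind);
it ends at $\theta=0$ with $c=-1$ (second kind); or it has infinite length and
$t\to-\infty$ (third kind).

\smallskip
{\sl Step 2: curves of the first kind.} Define positive functions of
$\phi\in(0,\pi/2)$ by
$$
d_1=\frac A{s^{m+1}}\int_0^\phi\sin^{m+1}\tau\,d\tau,\qquad
\Phi=(m-1)\alpha T+md_1 .
$$
Then $(d_1)_\theta=(\zeta+d)(AT-(m+1)d_1)$. Subtracting this from \eqref{master},
we obtain
\begin{equation}\label{key}
\big(M\,(d-d_1)\big)_\theta=M\,(d_1\Phi-B),\qquad
M=s\,\sin^m\theta\,\exp\Big(-\int_0^\theta\Phi\,d\theta\Big).
\end{equation}
Hence $\int_0^\pi M(d_1\Phi-B)\,d\theta=0$, and $B>0$.

\smallskip
{\sl Step 3: curves of the second kind.} If $c\le0$ and $\theta+\phi=\pi$ at a point
off the axis, then $(\theta+\phi)'=aw-kc>0$. At the end point $\theta+\phi=\pi$ and
$(\theta+\phi)'=a(w+1)/m-1>0$. So $\theta+\phi<\pi$ on the rest of the arc
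$\{c\le0\}$. On this arc therefore $\kappa>|c|$, and $K>0$ by \eqref{AB}. Also, the
maximum $\theta_*$ of $\theta$ is less than $\pi/2$.

The arcs $\{\pm c>0\}$ are graphs over $(0,\theta_*)$, which we distinguish by the
indices $\pm$. The functions $T_\pm$ are integrable in $\theta$. By \eqref{master},
$\Theta=d_--d_+$ satisfies, for either choice of signs,
\begin{equation}\label{two}
\Theta_\theta+\big(d_++d_-+(m+1)\zeta-(a-\alpha)T_\mp\big)\Theta
=-(T_+-T_-)Z_\pm .
\end{equation}
Moreover $\Theta(0)=\Theta(\theta_*)=0$. If $m=1$, then $Z_-=Aa(w-c)/s>0$, and
\eqref{two} gives $\Theta(\theta_*)<0$. Hence $m\ge2$.

\smallskip
{\sl Step 4: curves of the third kind.} Let $m=1$. Then $e^{at}(c-aw/b)$ is
constant, hence zero. So $c=aw/b$, $\phi'=\alpha c$, and $F$ has the form in
{\bf (III)}. The metric $|x|^k|dx|$ is flat, and in it the complement of $F$ has the
angle $a(2\pi-\pi/\alpha)$ at the origin. If this angle were less than $\pi$,
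filling in its tip up to a chord would decrease $P$ and increase $V$. Thus
$\frac1a+\frac1\alpha\le2$. As $a\ne\alpha$, this implies $B>0$. This case is
finished.

Let $m\ge2$. Since $\theta$ is eventually monotone, $\int|c|\,d\sigma<\infty$, and so
$t=-\sigma+O(1)$. By \eqref{ode}, $\int_0^\sigma\kappa$ stays bounded, which forces
$\theta\to\pi/2$. Then $\phi'$ is bounded, so $c\to0$, and
\begin{equation}\label{end}
\Big(\frac\pi2-\phi\Big)+a\Big(\frac\pi2-\theta\Big)+(m-1)\int_\sigma^\infty\kappa
=a\int_\sigma^\infty w\ \asymp\ e^{-\alpha\sigma}.
\end{equation}
If $c$ were eventually negative, all three terms on the left would be negative.
Hence $c>0$ and $\theta<\pi/2$ throughout.

\smallskip
{\sl Step 5: the sign of $D$.} The function
$\widetilde D=e^{(a-\alpha)t}\sin^m\theta\,D$ tends to zero at both ends of the
curve. So it has a critical point. At every critical point $K=0$, and hence $c>0$.
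For the second and third kind $\kappa>0$, so $B>0$ in these cases too. At a zero of
$K$,
$$
K'=\frac{BD}s+\frac{B^2-A^2}A\,sc ,
$$
and $B^2-A^2$ has the sign of $\alpha-1$ by \eqref{AB}. If $\alpha<1$, then
$\widetilde D$ has no nonpositive interior minimum, so $D>0$. In the same way $D<0$
if $\alpha>1$, and $D\equiv0$ if $\alpha=1$.

Near the end point, $K<0$ for the first kind and $K>0$ for the second. By \eqref{D}
this gives $D>0$ and $D<0$, respectively, so {\bf (I)} and {\bf (II)} hold.

For the third kind let $\e=\pi/2-\theta$, so that $\e'=-c$. Recall that $z'=zcd$ and
$z\to1$. If $\alpha>1$, then $z>1$ and $\e'>-\e$, so $\e\ge{\rm const}\cdot
e^{-\sigma}$. This contradicts \eqref{end}. If $\alpha<1$, then $z<1$ and
$\e'<-\sin\e$, so $\e=O(e^{-\sigma})$. Now \eqref{end} gives $c\asymp
e^{-\alpha\sigma}$ and thus $\e\asymp e^{-\alpha\sigma}$, again a contradiction.
So $\alpha=1$ and $z\equiv1$, which is {\bf (III)}.
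\end{proof}

Since $B=0$ for $l=l^*$, we recover the theorem of \cite{McG,FLZ}.

\begin{corollary}\label{radial}
If $k>0$ and $l=l^*$, the minimizers are the centered balls.
\end{corollary}

For type {\bf (II)} we need two further estimates.

\begin{lemma}\label{apriori}
In case {\bf (II)} we have $\phi'>0$ everywhere, and $m|d|\le(m-1)\alpha T$ on the
arc $\{c>0\}$.
\end{lemma}

\begin{proof}
{\sl Step 1: $\phi'>0$.} If $c<0$ and $\phi'=0$, then
$\phi''=-a\alpha ws-(m-1)c(\zeta D-s)<0$. As $\phi'>0$ at the end point, we get
$q_->0$. Also $\phi'>0$ at the simple zero of $c$.

Suppose $q_+(\theta_1)\le0$. Then $Z_+(\theta_1)<0$, while $Z_+>0$ near $\theta=0$.
Let $\lambda=A/(a-\alpha)\in(0,1)$. At a zero of $Z$, \eqref{master} gives
$$
Z_\theta=(a-\alpha)\big(\lambda(m-\lambda)\zeta^2-B-\lambda\big).
$$
The right side decreases strictly in $\theta$ and is nonpositive at the first zero of
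$Z_+$. Hence $Z_+<0$ on $[\theta_1,\theta_*)$. Since $\Theta(\theta_1)>0$,
\eqref{two} gives $\Theta(\theta_*)>0$, which is false.

\smallskip
{\sl Step 2: $\phi_\theta\ge\alpha$ where $c>0$.} On this arc put
\begin{gather*}
v=\phi_\theta>0,\qquad j=T\zeta,\qquad S=T^{-2},\\
u=-d/T=(j-v)S>0,\qquad \Omega=aw/c=v+(m-1)j+a .
\end{gather*}
With a dot denoting $T^{-1}\partial_\theta$, we have
\begin{gather}
\dot j=jv-1-ju,\qquad\dot S=-2vS(1+S),\qquad\dot\Omega=(v-\alpha)\Omega,\label{sys}\\
\dot v=(v-\alpha)\Omega-(m-1)\dot j=(v+a)(v-\alpha)+(m-1)(1+ju-\alpha j).\label{vdot}
\end{gather}
Since $v\to\infty$ at $\theta_*$, the minimum of $v$ is attained. Suppose it is less
than $\alpha$. If it is attained at $\theta=0$, then $j\ge v\ge v(0)=j(0)$, so
$\Omega\ge\Omega(0)$. But $\dot\Omega<0$ near $\theta=0$.

So the minimum is interior. There $\dot v=0$, and \eqref{vdot} gives $\dot j<0$ and
$$
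ju=\alpha j-1+\frac{v+a}{m-1}(\alpha-v)\ge\alpha j-1+\alpha-v\ge\alpha(j-v),
$$
because $\alpha>1$. Hence $(2j-v)S\ge jS\ge\alpha$. Differentiating \eqref{vdot},
with $ju=j(j-v)S$, we get at this point
$$
\frac{\ddot v}{m-1}=\big((2j-v)S-\alpha\big)\dot j-2juv(1+S)<0 ,
$$
a contradiction.

\smallskip
{\sl Step 3.} We have $\dot u=S\big(m\dot j-(v-\alpha)\Omega\big)-2uv(1+S)$, that is,
$$
\dot u=-uv-S\big[\,m+a(v-\alpha)+v(2u-\alpha)+j(mu-(m-1)\alpha)\big].
$$
If $mu>(m-1)\alpha$, then also $2u>\alpha$, and so $u_\theta\le-m/T$. If this
happened at one point, it would persist for all smaller $\theta$ and force
$u\to\infty$ as $\theta\to0$. But $u$ is bounded near the pole.
\end{proof}

\section{The kernel of the second variation}

Let $F$ be as in Proposition \ref{structure}. In all three cases $\Sigma$ is
complete, has bounded curvature and has a tubular neighborhood of fixed width. Thus
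$Q$ is continuous on $H^1:=H^1(\Sigma,e^{at})$, and by density \eqref{stable} holds
for all $\psi\in H^1$ with $\int_\Sigma\psi e^{bt}=0$.

\begin{theorem}\label{nondeg}
If $\psi\in H^1$, $\int_\Sigma\psi e^{bt}=0$ and $Q(\psi)=0$, then $\psi$ is the
normal component of an infinitesimal rotation.
\end{theorem}

\begin{proof}
Since $\psi$ minimizes $Q$ under the constraint, $L\psi=\lambda w$ for some
$\lambda$. Testing with $c$ and using \eqref{Lc}, we get $\lambda bV(F)=0$. So
$L\psi=0$.

Write $\psi=\psi_0+\psi_1$, where $\psi_0$ is the average over the angular variable
$\omega\in\mathbb S^{m-1}$. Both parts satisfy the hypotheses. The normal components
of the rotations are spanned by the functions $s\omega_i$, so
$Ls=(m-1)s/\sin^2\theta$. Consequently
$$
Q(\psi_1)\ge\int_\Sigma\Big(s^2\big|(\psi_1/s)'\big|^2+
\frac{|\nabla_\omega\psi_1|^2-(m-1)\psi_1^2}{\sin^2\theta}\Big)e^{at}.
$$
This is an identity for compact support, and it follows in general by Fatou's lemma.
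By the Poincar\'e inequality on $\mathbb S^{m-1}$ (for $m=1$ the second term is
absent), $\psi_1$ is a combination of the $s\omega_i$.

It remains to exclude $\psi=\psi(\sigma)\not\equiv0$. Such a $\psi$ changes sign
exactly once. Otherwise a nontrivial combination of its restrictions to the first two
nodal intervals would satisfy the hypotheses. It would then solve $L\psi=0$ and vanish
on an interval. We take $\psi$ positive on the first nodal interval.

\smallskip
{\sl Type {\bf (III)}.} If $m=1$, the Wronskian $e^{at}(\psi s'-s\psi')$ is constant
and integrable on $(0,\infty)$, hence zero. As $\psi'(0)=0\ne s'(0)$, we get $\psi=0$.

If $m\ge2$, then $\phi=\theta$, $aw=(a+m)c$ and $U=m-1+(a+m+1)c^2$, whence
$L(1/c)=2(a+m)c-k/c$. Since $a>2$, we have $1/c\in H^1$. So $\psi$ is orthogonal in
$L^2(e^{at})$ to both $c$ and $1/c$. This is impossible, because $c$ is strictly
monotone, so that some combination of $c$ and $1/c$ has the same sign as $\psi$.

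\smallskip
For the two compact types put $\varrho=e^{at}\sin^{m-1}\theta$ and
$y=\psi c'-c\psi'$. By \eqref{Lc}, $(\varrho y)'=a\alpha\varrho w\psi$. Since $y$
vanishes at the poles,
$$
y>0\quad\text{between the poles.}
$$
On compact subarcs, $\psi$ is the normal velocity of a family of solutions of
\eqref{ode}. Let $\delta$ denote the derivative along this family. In the normal
direction $\delta\theta=s\psi$ and $\delta\phi=-\psi'$. Adding a tangential
displacement, we find
\begin{equation}\label{gauge}
\delta s=y\ \text{ at fixed }\theta,\qquad
\delta\theta=-y/\phi'\ \text{ at fixed }\phi .
\end{equation}
In each case we construct from these a strictly increasing function which vanishes at
both poles.

\smallskip
{\sl Type {\bf (I)}.} We work at fixed $\theta$. Let $\eta=\delta\log s=y/s>0$. Then
$\delta d=\eta_\theta$ and $\delta T=T\eta/c^2$, so \eqref{master} gives
$$
\eta_{\theta\theta}+\Pi\eta_\theta=\frac{TZ}{c^2}\,\eta,\qquad
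\Pi=2d+(m+1)\zeta-(a-\alpha)T .
$$
Define
$$
\Gamma=\frac A{s^{m+1}}\int_0^\phi\frac{\sin^{m+1}\tau}{\cos^2\tau}\,d\tau .
$$
Then $0<\Gamma<AT\le(a-\alpha)T$ and
$\Gamma_\theta=(\zeta+d)(AT/c^2-(m+1)\Gamma)$. For $Y=\eta_\theta-\Gamma\eta$ we get
\begin{align*}
Y_\theta+(\Pi+\Gamma)Y&=\Big(\frac{TZ}{c^2}-\Gamma_\theta-\Gamma^2-\Pi\Gamma\Big)\eta\\
&=\Big[(m-1)d\Big(\Gamma+\frac{\alpha T}{c^2}\Big)
+\Gamma\big((a-\alpha)T-\Gamma\big)\Big]\eta>0,
\end{align*}
since $d>0$. The integrating factor is comparable to $\sin^{m+1}\theta$, and $Y$ is
bounded. Their product is strictly increasing and vanishes at $0$ and $\pi$, which is
absurd.

\smallskip
{\sl Type {\bf (II)}.} By Lemma \ref{apriori} we may use $\phi\in(0,\pi)$ as variable,
and $W:=|d|/\zeta\in(0,1)$. Put $X=1+\zeta^2$. Let $\beta(\theta)$ be a solution on
$(0,\pi/2)$ of
\begin{equation}\label{beta}
\zeta\beta_\theta=(B-\beta)(X+\beta)-(m+1)\beta\zeta^2
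\end{equation}
with $\frac B{m+2}\le\beta\le B$ and $\beta_\theta\ge0$. To obtain one, write the
equation as
$$
\beta_\theta/\zeta=B-(m+2)\beta+(B-\beta)(1+\beta)\tan^2\theta .
$$
The solution with $\beta(\e)=B/(m+2)$ stays below $B$. It is increasing, because the
right side is positive at first and increases with $\theta$. Now let $\e\to0$ along a
subsequence.

Since $\theta_\phi=\cot\phi/q$, equation \eqref{master} gives
$$
\Big(d+\int_0^\theta\beta\Big)_\phi=\mathcal G(\phi,\theta,d):=
\cot\phi\;\frac{\beta-B-d^2-(m+1)\zeta d}{\zeta+d}+A+\frac{(m-1)\alpha d}{\zeta+d}.
$$
Hence $Y=\delta d+\beta\,\delta\theta$, taken at fixed $\phi$, satisfies
\begin{equation}\label{Y}
Y_\phi-\mathcal G_dY=(\mathcal G_\theta-\beta\mathcal G_d)\,\delta\theta .
\end{equation}
Differentiating $\mathcal G$, we find
\begin{equation}\label{coupling}
q^2(\mathcal G_\theta-\beta\mathcal G_d)=\mathcal K\cot\phi
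-(m-1)\alpha\zeta(\beta+WX),
\end{equation}
where, using \eqref{beta} in the second line,
\begin{align*}
\mathcal K&=q\beta_\theta+(mX+\beta)d^2+2\beta\zeta d+(m+1)\beta\zeta^2
-(B-\beta)(X+\beta)\\
&=d(\beta_\theta+2\beta\zeta)+(mX+\beta)d^2 .
\end{align*}

We claim that \eqref{coupling} is negative. This is clear if $c=0$. If $c>0$, then
$\beta_\theta\ge0$, $-\zeta<d<0$ and Lemma \ref{apriori} give
$\mathcal K\le mXd^2\le(m-1)\alpha T\zeta WX$, as required.

Let $c<0$. By \eqref{beta},
$$
-\mathcal K\le W\big[(B-\beta)(X+\beta)-(m-1)\beta\zeta^2\big].
$$
On the other hand $0<aw=s\zeta(m-W)+ac$, so $|T|\zeta>a/(m-W)$. We have $a\alpha=B+m$,
and $\frac{m-1}{m-W}\ge\max\{W,\frac{m-1}m\}$ because $m\ge2$. Therefore
$$
(m-1)\alpha|T|\zeta(\beta+WX)>W\Big[(B+m)\beta+\frac{m-1}mBX\Big].
$$
The second bracket exceeds the first by $X(m\beta-B/m)+\beta+\beta^2$. This is
positive, since $\beta\ge B/(m+2)\ge B/m^2$. The claim follows.

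By \eqref{gauge}, $\delta\theta<0$, so the right side of \eqref{Y} is positive. Near
the poles $\mathcal G_d=-(m+1)\cot\phi+O(1)$, so the integrating factor is comparable
to $s^{m+1}$. Also $\delta d=X\delta\theta-q(\delta\theta)_\phi/\theta_\phi$ gives
$Y=O(1/s)$. We reach the same contradiction as before.
\end{proof}

\section{Main results}

\subsection{Proof of Theorem \ref{main}, cases (i) and (ii)}
We have $C_{k,l_*}=C^{rad}_{k,l_*}$. For $k>0$ this is Corollary \ref{radial}, and for
$k\le0$ it follows from \eqref{hat}. So in case {\bf (i)} Lemma \ref{bath} shows that
the minimizers are the centered balls, and it gives \eqref{mainineq} with
$$
\gamma=\frac{(k+N-1)(l_*-l)}{8(l_*+N)^2}.
$$

In case {\bf (ii)} we use the theorem of \cite{FMP}: if $|G|=|B_1|$, there is $x_0$
with
$$
|G\triangle B_1(x_0)|^2\le C_N\big(\mathscr H_{N-1}(\partial^*G)-
\mathscr H_{N-1}(\partial B_1)\big).
$$
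This settles $k=0$. Let $k<0$, $E^\star=B_1$ and $\e^2=P(E)-P(B_1)$. We may assume
$\e\le1$. By \eqref{hat} and the concavity of the square root,
$$
\e^2\ge\mathscr H_{N-1}(\partial^*\widehat E)-\mathscr H_{N-1}(\partial B_1)
+\Big(\frac ma-1\Big)\int_{\partial^*\widehat E}|\nu_\tau|^2 .
$$
Hence $\int_{\partial^*\widehat E}|\nu_\tau|\le C\e$, and
$|\widehat E\triangle B_1(x_0)|\le C\e$ for some $x_0$.

Take a unit vector $\mathbf e\perp x_0$ and a skew matrix $J$ of norm one with
$Jx_0=|x_0|\mathbf e$. Let $g(x)$ be $x\cdot\mathbf e$ times a fixed cut-off function
equal to $1$ on $B_1$. The field $\xi=g(x-x_0)Jx/(1+|x_0|)$ is orthogonal to $x$, and
$|\xi|+|\operatorname{div}\xi|\le C$. Thus
$$
\frac{|B_1|\,|x_0|}{1+|x_0|}=\int_{B_1(x_0)}\operatorname{div}\xi
\le\int_{\partial^*\widehat E}\xi\cdot\nu+C\e\le C\e .
$$
It follows that $\cA_0(E)=|\widehat E\triangle B_1|/|B_1|\le C\e$. \qed

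\subsection{Proof of Theorem \ref{main}, case (iii), and of Theorem \ref{uniform}}

\begin{lemma}\label{gap}
Let $k>0$. There are $\e_0,C_1>0$ such that
$\log(C_{k,l}/C_{k,l}^{rad})\ge-C_1\e^2$ for $l=l^*+\e$, $0<\e\le\e_0$.
\end{lemma}

\begin{proof}
Let $F_\e$ be a minimizer for $l=l^*+\e$ with the volume of $B_1$. By
\cite[Theorem 4.1]{ABCMP} it is not a centered ball. The estimates in the proof of
Lemma \ref{comp} are uniform for small $\e$. So every limit of $F_\e$ as $\e\to0$ is a
minimizer for $l^*$, and it equals $B_1$ by Corollary \ref{radial}. By {\bf (R)} and
the connectedness of $\Sigma$, the set $F_\e$ is of type {\bf (I)} for small $\e$, and
$\max\phi\to0$.

We use \eqref{key}, which is invariant under dilations. Here $B=a\e$, and $d_1$ and
$\Phi$ are comparable to $s$, uniformly in $\e$. Let $\bar z=\max z$. Integrating
\eqref{key} from the nearer pole gives
$s\sin^m\theta\,|d-d_1|\le o(1)\,\bar z\sin^{m+2}\theta$. Hence
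$z_\theta=zd=o(\bar z)$ uniformly, and so $z\ge\bar z/2$. Now
$\int Md_1\Phi=B\int M$ yields $\bar z^2\le C\e$. Since $t_\theta=-T$, the boundary of
$F_\e$ is a graph $|x|=\rho$ over the sphere with
$(\operatorname{osc}\log\rho)^2\le C\e$.

Let $f(\tau)$ be the logarithm of the mean of $\rho^\tau$ over the sphere. Then
$f(0)=0$, and $f''$ is a variance of $\log\rho$. So $0\le f''\le C\e$ and
$(f(\tau)/\tau)'\le C\e$. Therefore
$$
\log\frac{\cR_{k,l}(F_\e)}{C^{rad}_{k,l}}
=\log\frac{\cR_{k,l^*}(F_\e)}{C^{rad}_{k,l^*}}
-a\Big(\frac{f(b)}b-\frac{f(b-\e)}{b-\e}\Big)\ge-C_1\e^2 .\qedhere
$$
\end{proof}

Let $-N<l\le l^*$, so that $\cA=\cA_0$. Lemmas \ref{bath} and \ref{gap} with
$l'=l^*+\e$ give
$$
\log\frac{\cR_{k,l}(E)}{C_{k,l}^{rad}}\ge-C_1\e^2+c_1(l^*-l+\e)\cA(E)^2,\qquad
c_1=\frac a{8(l^*+\e_0+N)^2}.
$$
The choice $\e=\min\{\e_0/4,\ c_1/(2C_1)\}\,\cA(E)^2$ proves the inequality of
Theorem \ref{uniform}, and with it case {\bf (iii)}.

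Next, $\cR_{k,l}(B_1(\tau e_1))$ is smooth in $(l,\tau)$ for small $\tau$, and even in
$\tau$. On the unit sphere $Q(\psi)=\int(|\nabla\psi|^2-a\alpha\psi^2)$. Taking
$\psi=x_1$, we get
\begin{equation}\label{shift}
\log\frac{\cR_{k,l}(B_1(\tau e_1))}{C^{rad}_{k,l}}
=-\frac{a(l-l^*)}{2N}\,\tau^2+O(\tau^4).
\end{equation}
Let $\tau^2$ be a small multiple of $l-l^*$. Together with Lemma \ref{gap}, this gives
the last assertion of Theorem \ref{uniform}. \qed

\subsection{Proof of Theorem \ref{main}, case (iv)}
By \eqref{shift} centered balls are not minimizers, so Sections 3 and 4 apply to every
minimizer $F$ of volume $V_0$. Fix such an $F$, and let
$\bar d=\min\{1,\operatorname{dist}(\cdot,\Sigma)\}$ on the cylinder. Near the origin,
{\bf (R)} gives no control of sets close to $F$. The next lemma takes its place.

\begin{lemma}\label{calib}
There are $\tau_0,c_0>0$ and a Lipschitz field $\xi$ on the cylinder with the following
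properties. We have $|\xi|\le1$, and $\xi=\nu$ on $\Sigma$. In a tube of fixed width
about $\Sigma$, $\xi$ is a smooth unit field with bounded derivatives. The function
$h=\operatorname{div}\xi+a\,\xi\cdot\partial_t-aw$ vanishes on $\Sigma$, and
\begin{equation}\label{sub}
(1-2\chi_F)\,h\ge c_0\,w\,\bar d\qquad\text{in }\{t<-\tau_0\}.
\end{equation}
For type {\bf (III)}, on $\Sigma\cap\{t<-\tau_0\}$, we also have $\partial_\nu h\ge c_0$
if $m\ge2$, and $\nabla_\nu\xi=(-a+O(w))\partial_\sigma$ if $m=1$.
\end{lemma}

\begin{proof}
For any unit extension of $\nu$, the equation $h=0$ on $\Sigma$ is the Euler equation.
It is enough to define $\xi$ for very negative $t$. One then joins it to the gradient of
the signed distance by a partition of unity, normalizing near $\Sigma$. For type
{\bf (I)} take $\xi=0$, and for type {\bf (II)} take $\xi=\partial_t$.

For type {\bf (III)} with $m\ge2$ we have $F=B_R(Re_1)$ with $aR=m+k/2$. Let $r=|x|$
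and $\rho=|x-Re_1|$, and let $\xi$ be the unit field in the direction of $x-Re_1$. Then
$$
h=\frac{\rho-R}{r}\cdot\frac{k(\rho+R)-2ar^2}{2\rho}.
$$
For small $r$ the second factor is close to $k$, and $|\rho-R|/r$ is comparable to
$\bar d$. This gives both claims.

Let $m=1$. Put $n=a/\alpha>1$ and $\vartheta=\frac\pi2-a(\theta-\frac\pi{2\alpha})$.
Then $\vartheta>\pi$ at $\theta=0$, and $\vartheta\le0$ at $\theta=\pi$ because
$\frac1a+\frac1\alpha\le2$. Define
\begin{gather*}
g=\Big(1-\frac1n\Big)(\vartheta-\sin\vartheta),\qquad
f=\sin\vartheta-g\cos\vartheta,\\
\tilde\varphi=\vartheta-\e(w)f(\vartheta),
\end{gather*}
where $\e(w)$ is determined by $\tilde\varphi=\phi$ on $\Sigma$. With
$\iota=\arcsin(aw/b)$ we have $\phi=\frac\pi2-\iota$ and $\vartheta=\frac\pi2+n\iota$ on
$\Sigma$. So $\e$ is smooth and $\e=nw+O(w^2)$.

Let $\varphi=\min\{\pi,\max\{0,\tilde\varphi\}\}$ and
$\xi=\cos\varphi\,\partial_t+\sin\varphi\,\partial_\theta$. For small $w$,
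$\tilde\varphi$ increases with $\vartheta$ and vanishes at $\vartheta=0$. Hence
$\xi=\pm\partial_t$ on the axis, and $\xi$ extends by reflection. Where $\varphi=0$ or
$\pi$ we have $h=\pm a-aw$, which has the right sign. Elsewhere
\begin{align*}
h&=-\varphi_t\sin\varphi+(\varphi_\theta+a)\cos\varphi-aw\\
&=aw\,\big(f\sin\vartheta+nf'\cos\vartheta-1\big)+O(w^2)\\
&=a(n-1)\,w\cos\vartheta\,\big(\cos^2\vartheta+g\sin\vartheta\big)+O(w^2).
\end{align*}
The last bracket is positive on $[0,\pi]$. So $h/w$ is a smooth function of
$(w,\vartheta)$ which vanishes on $\Sigma$, and for $w=0$ its only zero is the simple
one at $\vartheta=\pi/2$. This proves \eqref{sub}. Finally,
$\nabla_\nu\xi=(\partial_\nu\varphi)\,\partial_\sigma$ and
$\partial_\nu\varphi=-a+O(w)$.
\end{proof}

Put $\cD(G)=P(G)-C_{k,l}V(G)^{a/b}\ge0$ and
$\operatorname{dist}_F(G)=\min_{O\in O(N)}V(G\triangle OF)$.

\begin{proposition}\label{local}
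There is $\gamma_F>0$ such that $\cD(E)\ge\gamma_F\operatorname{dist}_F(E)^2$ whenever
$V(E)=V_0$ and $\operatorname{dist}_F(E)\le\gamma_F$.
\end{proposition}

\begin{proof}
Otherwise there are sets $E_j$ of volume $V_0$ with
$0<\e_j:=\operatorname{dist}_F(E_j)\to0$ and $\cD(E_j)=o(\e_j^2)$.

\smallskip
{\sl Step 1: selection.} By Lemma \ref{comp} the functional
$$
\cD(G)+|V(G)-V_0|+|\operatorname{dist}_F(G)-\e_j|
$$
has a minimum point $G_j$. Comparison with $E_j$ shows that each of the three terms is
$o(\e_j^2)$ at $G_j$. After a rotation, $\operatorname{dist}_F(G_j)=V(G_j\triangle F)$.
The $G_j$ are $\Lambda$-minimizers with a fixed $\Lambda$, and they converge to $F$. So
they are uniformly bounded.

Let $\Sigma_\tau=\Sigma\cap\{t>-\tau\}$, and let $N_\tau$ be the part of a thin tube
about $\Sigma$ that lies over $\Sigma_\tau$. Fix a large $\tau$. By {\bf (R)}, for large
$j$ the boundary of $G_j$ in $N_\tau$ is the normal graph of a function $\psi_j$, with
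$\psi_j\to0$ in $C^1(\Sigma_\tau)$, and
$(G_j\triangle F)\setminus N_\tau\subset\{t<1-\tau\}$.

Put $\lambda_j^2=\int_{G_j\triangle F}\bar d\,e^{bt}$. For a set $S\subset\{t<t_1\}$ and
any $\varsigma>0$ we have
$V(S)\le C\varsigma e^{bt_1}+\varsigma^{-1}\int_S\bar d\,e^{bt}$. Optimizing in
$\varsigma$, we get
\begin{equation}\label{tail}
\e_j\le C\lambda_j,\qquad
V\big((G_j\triangle F)\setminus N_\tau\big)\le Ce^{-b\tau/2}\lambda_j .
\end{equation}

\smallskip
{\sl Step 2: linearization.} The divergence theorem and the concavity of
$v\mapsto v^{a/b}$ give
\begin{multline}\label{identity}
\int_{\partial^*G_j}(1-\xi\cdot\nu_{G_j})e^{at}+\int(\chi_{G_j}-\chi_F)\,h\,e^{at}\\
=P(G_j)-P(F)-a(V(G_j)-V_0)\le\cD(G_j)=o(\lambda_j^2).
\end{multline}
In the tube $1-\xi\cdot\nu_{G_j}=\frac12|\xi-\nu_{G_j}|^2$. So the contribution of
$N_\tau$ to the left side is
$\frac12\widetilde Q_\tau(\psi_j)+o(\|\psi_j\|^2_{H^1(\Sigma_\tau)})$, where
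$$
\widetilde Q_\tau(\psi)=\int_{\Sigma_\tau}
\big(|\nabla\psi+\psi\nabla_\nu\xi|^2+\psi^2\partial_\nu h\big)e^{at}.
$$
The same expansion for a compactly supported variation of $F$ shows that
$\widetilde Q_\infty=Q$ on such variations, and hence on $H^1$. By \eqref{sub}, the
contribution of the complement of $N_\tau$ is at least
$$
c_0\int_{(G_j\triangle F)\setminus N_\tau}\bar d\,e^{bt}
=c_0\Big(\lambda_j^2-\big(\tfrac12+o(1)\big)\int_{\Sigma_\tau}\psi_j^2e^{bt}\Big)\ge0 .
$$
Thus $\psi_j/\lambda_j$ is bounded in $L^2(\Sigma_\tau)$, and then by \eqref{identity} in
$H^1(\Sigma_\tau)$. A diagonal subsequence converges on each $\Sigma_\tau$, weakly in
$H^1$ and strongly in $L^2$, to a function $\psi$. For all large $\tau$,
\begin{equation}\label{limit}
\int_\Sigma\psi^2e^{bt}\le2,\qquad
\widetilde Q_\tau(\psi)+c_0\Big(2-\int_{\Sigma_\tau}\psi^2e^{bt}\Big)\le0 .
\end{equation}
In particular $\psi\not\equiv0$. From \eqref{tail} and $V(G_j)-V_0=o(\lambda_j)$ we also
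obtain
$$
\int_\Sigma\psi e^{bt}=0,\qquad
\frac{V(G_j\triangle F)}{\lambda_j}\to\int_\Sigma|\psi|e^{bt}>0 .
$$

\smallskip
{\sl Step 3: $\psi\in H^1$.} Only type {\bf (III)} needs an argument. For $t<-\tau_0$
both terms in $\widetilde Q$ are nonnegative, so they are integrable by \eqref{limit}.
If $m\ge2$ this suffices, since $\partial_\nu h\ge c_0$.

If $m=1$, put $\Psi=e^{-a\sigma}\psi$ on either end of $\Sigma$. By Lemma \ref{calib},
\eqref{limit} and $t=-\sigma+O(1)$,
$$
\int^\infty\Psi'^2e^{a\sigma}d\sigma<\infty,\qquad
\int^\infty\Psi^2e^{(a-\alpha)\sigma}d\sigma<\infty .
$$
The first bound shows that $\Psi$ has a limit. By the second this limit is $0$, as
$a>\alpha$. Hardy's inequality now gives $\int^\infty\Psi^2e^{a\sigma}d\sigma<\infty$.
Hence $\psi\in H^1$.

\smallskip
{\sl Step 4.} Letting $\tau\to\infty$ in \eqref{limit}, we find $Q(\psi)\le0$. By
\eqref{stable} and Theorem \ref{nondeg}, $\psi$ is the normal component of a rotation
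field $Jx$. The boundary of $F_j=e^{\lambda_jJ}F$ is a normal graph over $\Sigma$ of
height $\lambda_j\psi+O(\lambda_j^2)$, and $\psi$ is bounded. With \eqref{tail} this
gives $V(G_j\triangle F_j)=o(\lambda_j)$. But
$V(G_j\triangle F_j)\ge V(G_j\triangle F)$, which is of order $\lambda_j$. This is a
contradiction.
\end{proof}

Suppose that \eqref{mainineq} fails for every $\gamma>0$. Then there are sets $E_j$ of
volume $V_0$ with $\cA(E_j)>0$ and $\cD(E_j)=o(\cA(E_j)^2)$. By Lemma \ref{comp} a
subsequence converges to a minimizer $F$. Since
$\operatorname{dist}_F(E_j)\ge V_0\,\cA(E_j)$, this contradicts Proposition \ref{local}.
The proposition also shows that each orbit of $O(N)$ is isolated in the compact set of
minimizers of volume $V_0$. So there are finitely many orbits. \qed

\subsection{The exponents are optimal}
In case {\bf (iii)} the ball $B_1(\tau e_1)$ has asymmetry of order $|\tau|$, and its
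deficit is $O(\tau^4)$ by \eqref{shift}. So $p=4$ cannot be lowered.

In the other cases let $F$ be a minimizer. We have shown that the minimizers near $F$
are its images under rotations and dilations, and under translations if $k=l=0$. The
normal velocities of these motions form a finite-dimensional space. Choose
$\psi\in C_0^\infty(\Sigma)$ outside this space, and let $F_\tau$ be bounded by the
normal graph of $\tau\psi$. Then $\cA(F_\tau)\ge{\rm const}\cdot|\tau|$ for small
$\tau$. On the other hand $\cR_{k,l}(F_\tau)-C_{k,l}=O(\tau^2)$, because this smooth
function of $\tau$ has a minimum at $0$. So $p=2$ cannot be lowered, and Theorem
\ref{main} is proved. \qed

\section{The case $l+N<0$}

As observed in \cite[Section 7]{ABCMP}, the inversion $x\mapsto x/|x|^2$ carries
$P_{\mu_k}$ and $\mu_l$ into $P_{\mu_{\tilde k}}$ and $\mu_{\tilde l}$, where
$\tilde k=2-2N-k$ and $\tilde l=-2N-l$. It therefore preserves both the quotient and the
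asymmetry, and we obtain the following.

\begin{corollary}
Let $N\ge2$, $k+N-1<0$ and $l+N<0$. If $(\tilde k,\tilde l)$ is in one of the cases
{\bf (i)}--{\bf (iv)}, then \eqref{mainineq} holds for $(k,l)$ with the exponent $p$ of
that case, and this exponent is optimal.
\end{corollary}

\end{document}
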